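\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oF}{\overline{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ram}{\mathrm{Ram}}

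\begin{document}

\title{Strongly globally $+$-regular varieties are of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strongly globally $+$-regular pair which is projective over a mixed characteristic DVR, or over an open subset of $\Spec(\Z)$, is of log Fano type. This was conjectured by \"Ozavc\i, Patakfalvi, Tucker, Waldron and Xu, and it strengthens their theorem on rational chain connectedness. If $(X,\Delta)$ is only globally $+$-regular and $K_X+\Delta$ is $\Q$-Cartier, we show that its generic fiber carries klt boundaries with arbitrarily small log canonical class, and is rationally connected. The dimension and the residue characteristic are arbitrary.
\end{abstract}
\maketitle

\section{Introduction}

A projective pair $(X,\Delta)$ is of \emph{log Fano type} if there is a $\Q$-divisor $\Gamma\geq0$ such that $(X,\Delta+\Gamma)$ is klt and $-(K_X+\Delta+\Gamma)$ is ample. In characteristic zero such varieties are rationally connected \cite{Zha06,HM07}. In characteristic $p$, Schwede and Smith showed that globally $F$-regular pairs are of log Fano type \cite{SS10}. Their starting point is that a splitting of Frobenius is a section of a multiple of $-K_X$. In mixed characteristic, global $F$-regularity is replaced by global $+$-regularity, which asks that all finite covers split, and the analogous statement is \cite[Conjecture 6.17]{BMP}. The difficulty is that a splitting of a general finite cover is not an anti-pluricanonical section.

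\"Ozavc\i, Patakfalvi, Tucker, Waldron and Xu proved one consequence of this conjecture, rational chain connectedness, in two cases where $K_X+\Delta$ is $\Q$-Cartier. The first is that of globally $+$-regular pairs of dimension at most three over a DVR of residue characteristic $p>5$ \cite[Theorem 4.7]{OPTWX}. The second is that of \emph{strongly} globally $+$-regular pairs, a notion they introduced, over a base with dense closed points \cite[Theorem 4.4]{OPTWX}. In the second case, the word ``strongly'' can be dropped if the non-vanishing conjecture holds, and a proof of that conjecture has since been given by OpenAI (see \cite{HJL26}). Also since then, Jovinelly, Lehmann and Riedl have shown that projective globally $F$-regular varieties are rationally chain connected \cite{JLR26}. None of these results produces a boundary $\Gamma$. Our first theorem does, and it proves \cite[Conjecture 3.8]{OPTWX}.

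\begin{theorem*}[Theorem \ref{thm:fano}]
Let $R$ be a DVR of mixed characteristic or a ring $\Z[1/N]$. Let $(X,\Delta)$ be a strongly globally $+$-regular pair which is projective and surjective over $\Spec(R)$. Then $(X,\Delta)$ is of log Fano type.
\end{theorem*}

The pair $(X,\Delta+\Gamma)$ is klt on all of $X$, including along the closed fibers. We do not assume that $K_X+\Delta$ is $\Q$-Cartier, and we use neither resolution of singularities nor the minimal model program in mixed characteristic. It follows that a strongly globally $+$-regular pair over any base of mixed characteristic has generic fiber of log Fano type (Corollary \ref{cor:base}). It also follows that being of log Fano type over $\Q$ can be tested at a single prime (Corollary \ref{cor:prime}).

Without the word ``strongly'', we obtain a boundary up to an arbitrarily small ample error. The next theorem contains \cite[Theorem 4.7]{OPTWX}, without the bounds on $\dim X$ and $p$. Its proof does not use the non-vanishing conjecture.

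\begin{theorem*}[Theorems \ref{thm:cy} and \ref{thm:rc}]
Let $R$ be a DVR of mixed characteristic with fraction field $K$. Let $(X,\Delta)$ be a globally $+$-regular pair, projective over $R$, with $H^0(X,\sO_X)=R$.
\begin{enumerate}
\item For every ample $\Q$-divisor $A$, every divisor $E$ over $X$ and every $\epsilon>0$, there is $\Gamma\geq0$ with $K_X+\Delta+\Gamma\sim_\Q A$ such that $E$ has log discrepancy greater than $-\epsilon$ with respect to $(X,\Delta+\Gamma)$.
\item Assume that $K_X+\Delta$ is $\Q$-Cartier. For every ample $\Q$-divisor $A$ on $X_K$ there is $\Gamma\geq0$ such that $(X_K,\Delta_K+\Gamma)$ is klt and $K_{X_K}+\Delta_K+\Gamma\sim_\Q A$. Moreover $X_{\overline K}$ is rationally connected, and $X$ is rationally chain connected over $R$.
\end{enumerate}
\end{theorem*}

We do not remove the error $A$, so \cite[Conjecture 6.17]{BMP} itself is not proved here. Nor do we show that the pair $(X,\Delta+\Gamma)$ in the first theorem can be chosen globally $+$-regular.

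Both theorems rest on Theorem \ref{thm:comparison}. It says that a nonzero trace-compatible system of sections of $K+M$ on all finite covers forces $M$ to be pseudo-effective, and vanishes along the asymptotic base locus of $M$. Frobenius is available modulo $p$, where it gives numerical inequalities on the components of the special fiber of every regular alteration. We combine these inequalities using the orthogonality estimate of \cite{BDPP} and a vertical analogue of it. This step is modeled on the orthogonality and comparison principles of non-archimedean pluripotential theory \cite{BFJ15}. The result controls one valuation at a time. To control all of them with one linear system we prove Proposition \ref{prop:uniform}, an analogue of Siu's uniform global generation theorem; compare \cite{HLS24}.

\section{Preliminaries}

\subsection{Conventions}\label{ss:conv}

A pair $(X,\Delta)$ is a normal integral scheme with an effective $\Q$-divisor. Throughout, $R$ is a Dedekind domain with fraction field $K$ of characteristic zero, whose maximal ideals have positive residue characteristic. When $R$ is a DVR, $\pi$ is a uniformizer, $k$ is the residue field and $p$ is its characteristic. An \emph{$R$-variety} is a normal integral scheme $X$ which is projective and flat over $R$. We write $d$ for its relative dimension and assume $d\geq1$, since our theorems are trivial for $d=0$. We write $F$ for its function field and $\omega_X$ for its relative canonical sheaf, whose generic stalk is $\omega_F=\Omega^d_{F/K}$. Intersection numbers on the generic fiber are written $(\ \cdot\ )_K$.

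A \emph{divisorial valuation} of $F$ is one of the form $v=\ord_E$, where $E$ is a prime divisor on an $R$-variety $X'$ with function field $F$. It is vertical or horizontal according as $E$ is. We write $\sO_v$ and $\omega_v$ for the stalks of $\sO_{X'}$ and $\omega_{X'}$ at $E$. Given a nonzero $\theta\in\omega_F$, we put
\[
K_X=\dv(\theta),\qquad a(v)=1+\ord_E(\theta).
\]
If $K_X+\Delta$ is $\Q$-Cartier, the log discrepancy of $v$ is $a(v)-v(K_X+\Delta)$, and $(X,\Delta)$ is klt if this is positive for all $v$. Sections of a $\Q$-divisor $L$ are regarded as rational functions, and we set
\[
s_v(L)=\inf\{v(f)/m \mid m\geq1,\ 0\neq f\in H^0(X,mL)\}.
\]

Suppose that $H^0(X,\sO_X)=R$, and let $R'$ be the completion of $R_\fp$ or of its strict henselization. Since $R\to R'$ is regular, $X_{R'}$ is an $R'$-variety. A divisorial valuation $v$ which is horizontal or lies over $\fp$ extends to a divisorial valuation on $X_{R'}$, with the same numbers $a(v)$ and $s_v(L)$.

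If $R$ is semilocal or a ring of $S$-integers in a number field, every $R$-variety has a finite surjective morphism to $\bP^d_R$ \cite[Theorem 8.1]{GLL15}.

\subsection{Globally \texorpdfstring{$+$}{+}-regular varieties}

\begin{definition}[{\cite[Definition 6.1]{BMP}, \cite[Definition 3.1]{OPTWX}}]
A pair $(X,\Delta)$ whose closed points have positive residue characteristic is \emph{globally $+$-regular} if $\sO_X\to f_*\sO_Y(\lfloor f^*\Delta\rfloor)$ splits for every finite surjection $f\colon Y\to X$ from a normal integral scheme. It is \emph{strongly globally $+$-regular} if for each effective divisor $D$, the pair $(X,\Delta+\epsilon D)$ is globally $+$-regular for some rational $\epsilon>0$.
\end{definition}

Both properties are preserved by localizing the base. For $R$-varieties, global $+$-regularity is also preserved by completing $R$ at a maximal ideal \cite[Corollary 6.9]{BMP}.

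Fix an algebraic closure $\oF$. Function fields of covers and alterations are always taken inside $\oF$. For a $\Q$-divisor $M$ on $X$, let $\sO_X^+(M)\subset\oF$ be the union of the sheaves $f_*\sO_Y(\lfloor f^*M\rfloor)$ over all finite normal covers $f\colon Y\to X$. Thus $\sO_X^+$ is the integral closure of $\sO_X$ in $\oF$, and $\sO_X^+(M)$ is locally isomorphic to $\sO^+_X$ if $M$ is $\Q$-Cartier.

\begin{lemma}\label{lem:phi}
Let $R$ be a complete DVR and let $(X,\Delta)$ be a globally $+$-regular pair on an $R$-variety. There is an $F$-linear map $\phi\colon\oF\to F$ with $\phi(1)=1$ and $\phi(\sO_X^+(\Delta))\subset\sO_X$.
\end{lemma}

\begin{proof}
The splittings of a given cover form a nonempty coset in a finite $R$-module. Such modules are linearly compact, so the inverse limit of these cosets is nonempty.
\end{proof}

\subsection{Vanishing theorems}

For the rest of this section and in Section \ref{sec:stable}, $R$ is a complete DVR.

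\begin{theorem}[{Bhatt \cite[Theorem 3.1 and \S4]{Bha20}; see also \cite[\S3 and \S4.2]{BMP}}]\label{thm:bhatt}
Let $Y$ be an $R$-variety and $L$ a line bundle on $Y$.
\begin{enumerate}
\item If $L$ is semiample, then $H^i(Y,L\otimes\sO_Y^+/p)=0$ for $i>0$. If $L$ is ample, then $H^i(Y,L^{-1}\otimes\sO_Y^+/p)=0$ for $i<d$.
\item If $h\colon Y'\to Y$ is an alteration of $R$-varieties, then $\sO_Y^+/p\to Rh_*(\sO^+_{Y'}/p)$ is an isomorphism.
\end{enumerate}
\end{theorem}

These statements say that $p$ acts injectively or surjectively on certain cohomology groups. So they remain true with any power of $\pi$ in place of $p$. The next lemma follows from them by the argument for Horrocks' splitting criterion.

\begin{lemma}\label{lem:free}
Let $\bP=\bP^d_R$. There is a family of integers $0\leq j_i\leq d$, together with isomorphisms
\[
\bigoplus_i\sO_\bP(-j_i)/\pi^n\cong\sO_\bP^+/\pi^n
\]
which are compatible as $n$ varies. The projections to the summands are reductions of homomorphisms $\phi_i\colon\sO_\bP^+\to\sO_\bP(-j_i)$.
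\end{lemma}

\begin{proof}
Consider the graded module $T=\bigoplus_{j\in\Z}H^0(\bP,\sO^+_\bP(j)/\pi)$ over $k[x_0,\dots,x_d]$. By Theorem \ref{thm:bhatt}(1) it is zero in negative degrees, and its local cohomology at the origin vanishes in degrees at most $d$. Hence $\operatorname{Tor}_1(k,T)\cong\operatorname{Ext}^d(k,T)=0$, and $T$ is free by the graded Nakayama lemma. Its generators have degrees $j_i\leq d$, because $H^d(\sO^+_\bP/\pi)=0$. They lift compatibly modulo all $\pi^n$, because $H^1(\sO_\bP^+(j_i)/\pi)=0$. As $\sO^+_\bP$ has no $\pi$-torsion, the lifts give the required isomorphisms. The last assertion follows from the theorem on formal functions, applied to each coherent subsheaf of $\sO_\bP^+$.
\end{proof}

\begin{corollary}\label{cor:gen}
Let $Y$ be an $R$-variety, and let $H$ be the pullback of a hyperplane by a finite surjection $Y\to\bP_R^d$. If $B$ is an ample $\Q$-divisor, then the $\sO_Y$-module $\sO_Y^+(B+dH)/\pi$ is generated by global sections.
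\end{corollary}

\begin{proof}
The $\sO_Y$-module $\sO_Y^+(dH)/\pi$ is globally generated by Lemma \ref{lem:free}. The $\sO_Y^+$-module $\sO_Y^+(B)$ is generated by roots of sections of a multiple of $B$.
\end{proof}

\subsection{Alterations and volumes}

Call $(Y,D)$ a \emph{simple pair} if $Y$ is a regular $R$-variety, $D=\sum D_j$ is a simple normal crossing divisor containing the special fiber, and each $D_i\cap D_j$ is irreducible or empty.

By \cite[Theorem 6.5]{dJ96}, every $R$-variety has a projective alteration which is strictly semistable over a finite extension of $R$, with geometrically integral generic fiber. One can also arrange that the special fiber and the preimage of a given proper closed subset form a simple normal crossing divisor. Blowing up the strata of this divisor in order of increasing dimension then gives a simple pair.

We use the following standard results.

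\begin{theorem}\label{thm:volumes}
Let $V$ be a smooth projective variety of dimension $d$ over an algebraically closed field, of characteristic zero in (1) and (2).
\begin{enumerate}
\item \cite[Theorem 2.2]{BDPP} A $\Q$-divisor $M$ is pseudo-effective if $\mu^*M\cdot H_1\cdots H_{d-1}\geq0$ for all projective birational $\mu\colon V'\to V$ and all very ample $H_i$ on $V'$.
\item \cite[Theorem 11.4.11]{Laz04}, \cite[Theorem 4.1]{BDPP} Let $L$ be big, and let $mP_m$ and $mN_m$ be the moving and fixed parts of $|mL|$ on a resolution of its base ideal. Then $P_m^d\leq\vol(L)$. As $m\to\infty$ we have $P_m^d\to\vol(L)$ and $P_m^{d-1}\cdot N_m\to0$.
\item \cite[Parts I and II]{KK12} Let $W_\bullet$ be a graded linear series on $V$ with $W_1\neq0$, and let $W_m^{[d]}$ be the top self-intersection of the moving part of $W_m$. Then
\[
\liminf_m W_m^{[d]}/m^d\ \geq\ \limsup_m d!\dim W_m/m^d.
\]
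\end{enumerate}
\end{theorem}

Part (3) is Fujita approximation for graded linear series, combined with the fact that $W_m^{[d]}$ is at least the degree of the image of $V$ under $W_m$ when that image has dimension $d$.

\section{Stable sections and asymptotic base loci}\label{sec:stable}

\subsection{Definitions and basic properties}

Let $\psi\colon\oF\to\omega_F$ be an $F$-linear map. For each finite extension $F'/F$ there is a unique $F'$-linear map $\psi_{F'}\colon\oF\to\omega_{F'}$ with $\Tr\circ\psi_{F'}=\psi$. Let $v$ be a divisorial valuation of $F$ with uniformizer $z$, and let $\sO_v^+$ be the integral closure of $\sO_v$ in $\oF$. For $t\in\Q$ we say that $\psi$ has \emph{order at least $t$} at $v$ if
\[
\psi(z^{-t}\sO_v^+)\subset\omega_v .
\]

\begin{definition}
For a $\Q$-divisor $M$ on an $R$-variety $Y$, put
\[
\bB(Y,M)=\Hom_{\sO_Y}(\sO_Y^+(-M),\omega_Y).
\]
If $\bB(Y,M)\neq0$ and $D$ is a prime divisor on $Y$, put
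\[
\beta_D(M)=\sup\{t\in\Q_{\geq0}\mid\bB(Y,M-tD)=\bB(Y,M)\}.
\]
\end{definition}

Since $\omega_Y$ is reflexive, $\bB(Y,M)$ consists of the maps $\psi$ which have order at least $-\ord_D(M)$ at every prime divisor $D$ on $Y$. In particular $\beta_D(M)$ is finite. The elements of $\bB(Y,M)$ are the trace-compatible systems of sections that underlie the modules $\bB^0$ of \cite{BMP}, and part (2) of the next lemma is the argument of \cite[\S4.2]{BMP}.

\begin{lemma}\label{lem:basic}
Let $h\colon Y'\to Y$ be an alteration of $R$-varieties with function fields $F'\supset F$, and let $M$ be a $\Q$-Cartier $\Q$-divisor on $Y$.
\begin{enumerate}
\item A map $\psi$ has order at least $t$ at $v$ if and only if $\psi_{F'}$ has order at least $e(w/v)\,t$ at every valuation $w$ of $F'$ over $v$.
\item The map $\psi\mapsto\psi_{F'}$ is a bijection $\bB(Y,M)\to\bB(Y',h^*M)$.
\item Suppose that $\bB(Y,M)\neq0$ and that a prime divisor $D'\subset Y'$ dominates a prime divisor $D\subset Y$, with ramification index $e$. Then $\beta_{D'}(h^*M)\leq e\,\beta_D(M)$.
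\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sO'$ be the integral closure of $\sO_v$ in $F'$. By finite duality, a form $\eta\in\omega_{F'}$ lies in every $\omega_w$ if and only if $\Tr(\sO'\eta)\subset\omega_v$.

(2) For a quasi-coherent sheaf $\mathcal F$ on $Y$, duality and the completeness of $R$ give
\[
\Hom(\mathcal F,\omega_Y)=\Hom_R(H^d(Y,\mathcal F),R)=\varprojlim_n\Hom_R(H^d(Y,\mathcal F/p^n),R/p^n).
\]
The trace map is dual to pullback, so the claim follows from Theorem \ref{thm:bhatt}(2).

(3) Let $t\in\Q$ satisfy $0\leq et<\beta_{D'}(h^*M)$. Let $F''$ be the Galois closure of $F'/F$, and let $w$ be a valuation of $F''$ over $D'$. For every $\psi\in\bB(Y,M)$, parts (1) and (2) show that $\psi_{F''}$ has order at least $e(w/D)\,t$ at $w$. The module $\bB(Y,M)$ is stable under composition with $\operatorname{Gal}(\oF/F)$, so the same holds at every conjugate of $w$. By (1), every $\psi\in\bB(Y,M)$ gains order $t$ at $D$, that is, $t\leq\beta_D(M)$. Here all orders are measured relative to $M$ and its pullbacks.
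\end{proof}

\subsection{Restriction to strata}

The next lemma is the only place where Frobenius is used.

\begin{lemma}\label{lem:frob}
Let $(Y,D)$ be a simple pair. Let $V=D_1\cap\dots\cap D_r$ have dimension $n\geq1$, where $r\in\{1,2\}$ and $D_r$ is vertical. Fix a finite set $\Sigma$ of prime divisors on $Y$ and a product $\alpha$ of $n-1$ nef classes. There is a constant $C$ with the following property. If $q$ is a power of $p$, if $M$ is a $\Q$-divisor supported on $\Sigma$, and if there is a nonzero $\sO_V$-linear map
\[
\mathcal Q:=\sO_Y^+(-M)\Big/\sum_{i=1}^r\sO_Y^+\big(-M-\tfrac1qD_i\big)\longrightarrow\omega_V,
\]
then $M\cdot\alpha\cdot V\geq-C/q$.
\end{lemma}

\begin{proof}
We claim that $x\mapsto x^q$ induces an isomorphism
\[
\mathcal Q\cong\mathrm{Fr}_*\big(\sO_Y^+(-qM)\otimes\sO_V\big),
\]
where $\mathrm{Fr}$ is the $q$-th power Frobenius of $V$. This is local, so we may assume $M=0$ and choose equations $z_i$ for the $D_i$. The map is additive and well defined because $z_r$ divides $p$. It is surjective because $\sO_Y^+$ contains $q$-th roots. Suppose that $x^q=\sum z_iy_i$ with $y_i\in\sO_Y^+$. Then the $q$-th power of $x-\sum_{i<r}(z_iy_i)^{1/q}$ is divisible by $z_r$, so this element is divisible by $z_r^{1/q}$. Hence the map is injective.

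Take $H$ as in Corollary \ref{cor:gen}. Choose an integer $c$ such that $(c-d)H+\Theta$ is ample for every $\Theta$ supported on $\Sigma$ with coefficients in $[0,1]$, and put $N=\lceil qM\rceil+cH$. By Corollary \ref{cor:gen}, the sheaf $\sO_Y^+(-qM)\otimes\sO_V$ is a quotient of a direct sum of copies of $\sO_V(-N)$. So there is a nonzero map $\mathrm{Fr}_*\sO_V(-N)\to\omega_V$. By Serre duality $H^n(V,\sO_V(-N))\neq0$, and so $H^0(V,K_V+N|_V)\neq0$. Thus $(K_V+N|_V)\cdot\alpha\geq0$. Since $N-qM$ lies in a bounded set, the lemma follows on dividing by $q$.
\end{proof}

\begin{proposition}\label{prop:strata}
Let $(Y,D)$ be a simple pair and $M$ a $\Q$-divisor with $\bB(Y,M)\neq0$. Put $U=M-\sum_j\beta_{D_j}(M)D_j$.
\begin{enumerate}
\item If $E$ is a vertical component of $D$ and $\alpha$ is a product of $d-1$ nef classes on $Y$, then $U\cdot\alpha\cdot E\geq0$.
\item If $d\geq2$, $S$ is a horizontal component of $D$ and $\alpha$ is a product of $d-2$ nef classes on $Y$, then $(U\cdot\alpha\cdot S)_K\geq0$.
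\end{enumerate}
\end{proposition}

\begin{proof}
Write $\beta_j=\beta_{D_j}(M)$, and let $D_1$ be the component in question. Fix a power $q$ of $p$. Choose rational numbers $t_1\in(\beta_1,\beta_1+1/q)$ and $t_j\in(\beta_j-1/q,\beta_j)$ for $j\neq1$, and put $M'=M-\sum t_jD_j$. Choose $\psi\in\bB(Y,M)\smallsetminus\bB(Y,M-t_1D_1)$. Then $\psi\in\bB(Y,M'+\frac1qD_1)$. Hence $\psi$ maps $\sO_Y^+(-M')$ into $\omega_Y(D_1)$, but not into $\omega_Y$. It therefore induces a nonzero map
\[
\overline\psi\colon\sO_Y^+(-M')/\sO_Y^+\big(-M'-\tfrac1qD_1\big)\longrightarrow\omega_{D_1}.
\]
If $D_1$ is vertical, apply Lemma \ref{lem:frob} and let $q\to\infty$. This proves (1).

Now let $D_1=S$ be horizontal. Let $E_j$ run over the vertical components which meet $S$, and put $V_j=S\cap E_j$ and $b_j=\ord_{E_j}(\pi)$. The $V_j$ are prime divisors on $S$, and $\sum b_jV_j$ is the special fiber of $S$. If we replace $M'$ by $M''=M'-\sum u_jE_j$, then $\overline\psi$ extends to a map with values in $\omega_S\otimes K$. Whether it is regular at the generic point of $V_j$ depends only on $u_j$. It is regular there for $u_j=0$, and it is not for $u_j\gg0$ because $\overline\psi\neq0$. Let $u_j^*$ be the threshold.

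Fix $j$, and choose rational $u_j\in(u_j^*,u_j^*+1/q)$ and $u_i\in(u_i^*-1/q,u_i^*)$ for $i\neq j$. Since $\omega_S$ is invertible, we obtain as before a nonzero map
\[
\sO_Y^+(-M'')\Big/\Big(\sO_Y^+\big(-M''-\tfrac1qS\big)+\sO_Y^+\big(-M''-\tfrac1qE_j\big)\Big)\longrightarrow\omega_S(V_j)/\omega_S=\omega_{V_j}.
\]
By Lemma \ref{lem:frob}, we have $(U-\sum_iu_i^*E_i)\cdot\alpha\cdot V_j\geq-C'/q$ with $C'$ independent of $q$. Multiply by $b_j$ and sum over $j$. The terms with the $u_i^*$ disappear, since the $E_i$ are trivial on the generic fiber. So $(U\cdot\alpha\cdot S)_K\geq-C'\sum b_j/q$, and we let $q\to\infty$.
\end{proof}

\subsection{Comparison with linear systems}

\begin{theorem}\label{thm:comparison}
Let $Y$ be a strictly semistable $R$-variety with geometrically integral generic fiber, and let $M$ be a $\Q$-divisor with $\bB(Y,M)\neq0$. Then $M_K$ is pseudo-effective. Moreover, for every ample $\Q$-divisor $A$ and every prime divisor $D_0$ on $Y$,
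\[
s_{D_0}(M+A)+\ord_{D_0}(M+A)\ \leq\ \beta_{D_0}(M).
\]
\end{theorem}

The left side is the asymptotic multiplicity of $D_0$ in the base locus of $M+A$.

\begin{proof}
\textbf{Step 1.} \emph{Pseudo-effectivity.} Let $H_1,\dots,H_{d-1}$ be very ample divisors on a birational model of $Y_{\overline K}$. They are defined over a finite extension of $K$. So there is a simple pair $(Y',D)$, with an alteration $h\colon Y'\to Y$, such that $Y'_K$ dominates this model and the $H_i$ extend to semiample divisors on $Y'$. By Lemma \ref{lem:basic}(2) we may apply Proposition \ref{prop:strata}(1) to $h^*M$. Summing over the special fiber with multiplicities gives $(U\cdot H_1\cdots H_{d-1})_K\geq0$. Since $h^*M\geq U$, Theorem \ref{thm:volumes}(1) shows that $M_K$ is pseudo-effective.

\textbf{Step 2.} \emph{Notation.} Put $L=M+A$, so that $L_K$ is big. Let $m$ tend to infinity through the multiples of a sufficiently divisible integer, and let $\fa_m\subset\sO_Y$ be the base ideal of $mL$. For each $m$ choose a simple pair $(Y',D)$ and an alteration $h\colon Y'\to Y$ such that $\fa_m\sO_{Y'}=\sO_{Y'}(-mN)$ with $N$ supported on $D$. Then $P=h^*L-N$ is semiample. We write $A$ also for $h^*A$, and we divide all intersection numbers on $Y'$ by $\deg h$. Put $B=\sum\beta_{D_j}(h^*M)D_j\geq0$. Proposition \ref{prop:strata} applies to
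\begin{equation}\label{eq:U}
U=h^*M-B=P-A+(N-B).
\end{equation}
We show that the positive part of $N-B$ becomes negligible.

\textbf{Step 3.} \emph{The horizontal part.} Write the horizontal part of $N-B$ as $G-G'$, with $G$ and $G'$ effective and without common components. We claim that
\[
x_j:=(G\cdot P^{d-1-j}\cdot A^j)_K\longrightarrow0\qquad(0\leq j\leq d-1).
\]
As $G\leq N$, the case $j=0$ follows from Theorem \ref{thm:volumes}(2). Let $j\leq d-2$ and $\alpha=P^{d-2-j}A^j$. We have $(U\cdot G\cdot\alpha)_K\geq0$ by Proposition \ref{prop:strata}(2), and also $(G\cdot G'\cdot\alpha)_K\geq0$. So \eqref{eq:U} and the Hodge index theorem give
\[
x_{j+1}\leq x_j+(G^2\cdot\alpha)_K\leq x_j+\frac{x_j^2}{(P^2\cdot\alpha)_K}.
\]
The denominator is bounded away from zero by the Khovanskii--Teissier inequalities, because $(P^d)_K\to\vol(L_K)>0$. The claim follows by induction on $j$.

\textbf{Step 4.} \emph{Vertical orthogonality.} Let $E$ run over the vertical prime divisors of $Y'$, and put $b_E=\ord_E(\pi)$. We claim that
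\begin{equation}\label{eq:orth}
\sum_{\ord_E(N)>0}b_E\,(P^d\cdot E)\longrightarrow0.
\end{equation}
Let $E_i$ be the components of $Y_{\overline k}$, and let $W_{m,i}$ be the linear series on $E_i$ spanned by the restriction of $H^0(Y,mL)$. As $Y_{\overline k}$ is reduced, $H^0(Y,mL)\otimes_R\overline k$ injects into $\bigoplus_iW_{m,i}$. Hence $h^0(Y_K,mL)\leq\sum_i\dim W_{m,i}$. We may assume that for each $i$, the series $W_{m,i}$ is either zero for all our $m$ or nonzero for all of them. Summing over the indices of the second kind, Theorem \ref{thm:volumes}(3) gives
\[
\sum_iW_{m,i}^{[d]}/m^d\geq\vol(L_K)-o(1).
\]
For such $i$, the base ideal of $W_{m,i}$ is $\fa_m\sO_{E_i}$, and the divisors $E$ dominating the image of $E_i$ in $Y$ have $\ord_E(N)=0$. By the projection formula, these $E$ contribute $\sum_iW_{m,i}^{[d]}/m^d$ to the sum $\sum_Eb_E(P^d\cdot E)$. The whole sum equals $(P^d)_K\leq\vol(L_K)$, and its terms are nonnegative. This proves \eqref{eq:orth}.

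\textbf{Step 5.} \emph{The vertical part.} Write the vertical part of $N-B$ as $Z=\sum\rho_Eb_EE$, and put
\[
g_E=\min\{1,\max\{0,\rho_E\}\},\qquad T=\sum g_Eb_EE.
\]
We claim that
\[
y_j:=T\cdot P^{d-j}\cdot A^j\longrightarrow0\qquad(0\leq j\leq d).
\]
If $g_E>0$ then $\ord_E(N)>0$, so the case $j=0$ follows from \eqref{eq:orth}. Let $j\leq d-1$ and $\alpha=P^{d-1-j}A^j$. Since $\sum b_EE$ is principal and $g_E$ is a nondecreasing function of $\rho_E$,
\[
T\cdot Z\cdot\alpha=-\frac12\sum_{E\neq E'}b_Eb_{E'}(g_E-g_{E'})(\rho_E-\rho_{E'})\,(E\cdot E'\cdot\alpha)\leq0.
\]
Since $0\leq T\leq\sum b_EE$, we also have $T\cdot(G-G')\cdot\alpha\leq(G\cdot\alpha)_K=x_j$. Finally $U\cdot T\cdot\alpha\geq0$ by Proposition \ref{prop:strata}(1). So \eqref{eq:U} gives $y_{j+1}\leq y_j+x_j$, and the claim follows from Step 3.

\textbf{Step 6.} \emph{Conclusion.} Suppose that the asserted inequality fails by $\delta>0$. Then $\ord_{D_0}(\fa_m)/m\geq\beta_{D_0}(M)+\delta$ for all $m$. Let $D'\subset Y'$ be a prime divisor dominating $D_0$, with ramification index $e$. It lies in the support of $N$, and $\ord_{D'}(N-B)\geq e\delta$ by Lemma \ref{lem:basic}(3). If $D_0$ is horizontal, the projection formula gives $x_{d-1}\geq\delta\,(D_0\cdot A^{d-1})_K$. If $D_0$ is vertical, then $b_{D'}=e$, and it gives $y_d\geq\min\{1,\delta\}\,(A^d\cdot D_0)$. Both bounds are positive and independent of $m$, which contradicts Step 3 or Step 5.
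\end{proof}

\section{Construction of the boundary}

We first apply Theorem \ref{thm:comparison} to a splitting.

\begin{proposition}\label{prop:val}
Let $(X,\Delta)$ be a globally $+$-regular pair on an $R$-variety with $H^0(X,\sO_X)=R$. For every effective ample $\Q$-divisor $A$ and every divisorial valuation $v$,
\[
s_v(-K_X-\Delta+A)\leq a(v).
\]
\end{proposition}

\begin{proof}
By \S\ref{ss:conv} we may assume that $R$ is a complete DVR. Take $\phi$ as in Lemma \ref{lem:phi} and put $\psi=\phi\cdot\theta$. Then $\psi\in\bB(X,-K_X-\Delta)$. If $z$ is a uniformizer of $v$, then $\psi(z^{-a(v)})=z^{-a(v)}\theta$ has a pole at $v$. So $\psi$ does not have order at least $a(v)$ at $v$.

Let $g\colon Y\to X$ be an alteration which factors through a model of $X$ on which $v$ is a divisor. Choose it strictly semistable, with geometrically integral generic fiber, over a finite extension of $R$. Let $F'$ be its function field. By Lemma \ref{lem:basic}(1) there is a prime divisor $D\subset Y$ over $v$, with ramification index $e$, at which $\psi_{F'}$ does not have order at least $e\,a(v)$.

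Choose a Cartier divisor $M_0\geq-K_X-\Delta$ on $X$. Let $M$ be the $\Q$-divisor on $Y$ which agrees with $g^*M_0$ along the $g$-exceptional prime divisors, and with the pullback of $-K_X-\Delta$ along the others. Then $\psi_{F'}\in\bB(Y,M)$. This follows from Lemma \ref{lem:basic}(2) at the exceptional divisors and from Lemma \ref{lem:basic}(1) at the others. Hence $\beta_D(M)\leq\ord_D(M)+e\,a(v)$.

As $g^*A$ is big, there is an ample $\Q$-divisor $H$ on $Y$ with $H\leq g^*A$. For rational $0<\delta\leq1$ we then have $\delta H\leq g^*A$. Passing from $R$ to a finite extension does not change $\omega_Y$ up to isomorphism, so Theorem \ref{thm:comparison} applies. It gives
\[
s_D(M+g^*A)\leq s_D(M+\delta H)\leq e\,a(v)-\delta\ord_D(H).
\]
Letting $\delta\to0$, we get $s_D(M+g^*A)\leq e\,a(v)$.

Finally let $0\neq f\in H^0(Y,m(M+g^*A))$, and let $x^n+f_1x^{n-1}+\dots+f_n$ be its characteristic polynomial over $F$. Checking at the codimension one points of $X$, we find $f_i\in H^0(X,im(-K_X-\Delta+A))$. Since $f$ is a root, $e\,v(f_i)\leq i\ord_D(f)$ for some $i$. So $e\,s_v(-K_X-\Delta+A)\leq s_D(M+g^*A)$.
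\end{proof}

The sections given by Proposition \ref{prop:val} have degrees which depend on $v$. The next result removes this dependence. For a finite surjection $\rho\colon X\to\bP=\bP^d_R$, let $\Ram\geq0$ be the ramification divisor, so that $\sO_X(\Ram)$ is the inverse different.

\begin{proposition}\label{prop:uniform}
Let $X$ be an $R$-variety with $H^0(X,\sO_X)=R$, and let $\rho\colon X\to\bP$ be a finite surjection. For every Weil divisor $L$ and every divisorial valuation $v$,
\[
\min\{v(t)\mid t\in H^0(X,L+\Ram)\}\leq s_v(L).
\]
\end{proposition}

\begin{proof}
We may assume that $R$ is a complete DVR. Let $0\neq f\in H^0(X,mL)$ and $g=f^{1/m}\in H^0(X,\sO_X^+(L))$. We must find $t\in H^0(X,L+\Ram)$ with $v(t)\leq v(f)/m$.

Suppose first that $v$ is vertical, and extend it to $\oF$. We may assume that its center on $\bP$ lies in the chart $\{x_0\neq0\}=\Spec(C)$. With the notation of Lemma \ref{lem:free}, put $\lambda_i=x_0^{j_i}\phi_i\colon\sO_\bP^+\to\sO_\bP$. Let $C^+$ be the integral closure of $C$ in $\oF$. For each $n$ there are elements $e_i\in C^+$ such that
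\begin{equation}\label{eq:expand}
y\equiv\sum_ie_i\lambda_i(y)\pmod{\pi^nC^+}\qquad\text{for all }y\in C^+,
\end{equation}
where only finitely many terms are nonzero modulo $\pi^n$.

Let $(a_l)$ and $(b_l)$ be bases of $F$ over $K(\bP)$ which are dual for the trace form. Then $\sum a_lb_l=1$. The formula $\widetilde\lambda_i(y)=\sum_lb_l\lambda_i(a_ly)$ defines the $F$-linear map $\oF\to F$ whose trace is $\lambda_i$. It maps $\sO_X^+$ into $\sO_X(\Ram)$, so $\widetilde\lambda_i(g)\in H^0(X,L+\Ram)$. Choose $0\neq c\in C$ with $ca_lg\in C^+$ for all $l$. Apply \eqref{eq:expand} to $ca_lg$, multiply by $b_l/c$ and sum over $l$. For a finite set of indices $i$ we get
\[
g-\sum_ie_i\widetilde\lambda_i(g)\in\sum_l(b_l/c)\,\pi^nC^+.
\]
We have $v(\pi)>0$, and $v\geq0$ on $C^+$. Taking $n$ large, we conclude that $v(\widetilde\lambda_i(g))\leq v(g)$ for some $i$.

Now take a model $X'\to X$ on which the fractional ideal generated by $H^0(X,L+\Ram)$ becomes invertible, say $\sO_{X'}(-Z)$. After a further blow-up, $\dv(f)-mZ=Z_1-Z_2$ with disjoint effective Cartier divisors $Z_1$ and $Z_2$. If $Z_2\neq0$, a divisorial valuation centered at a closed point of $Z_2$ is vertical and contradicts what we just proved. So $\dv(f)\geq mZ$, which gives the claim for every $v$.
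\end{proof}

We also need the following standard bound.

\begin{lemma}\label{lem:mult}
Let $R$ be a DVR, and let $Z\geq0$ be a divisor on $\bP^d_R$ with multiplicity at most $\mu>0$ at every point. Then $(\bP^d_R,\frac1\mu Z)$ is log canonical.
\end{lemma}

\begin{proof}
Every divisorial valuation is reached by repeatedly localizing at its center and blowing up that center \cite[Lemma 2.45]{KM98}. Each such blow-up is regular, and the strict transform of $Z$ again has multiplicity at most $\mu$ everywhere. The exceptional divisor has nonnegative discrepancy, since the center has codimension at least two. The lemma follows by induction on the number of blow-ups.
\end{proof}

In characteristic zero one would now conclude by Bertini's theorem. Here we replace a general member of the linear system by an explicit product of members.

\begin{theorem}\label{thm:fano}
Let $R$ be a DVR of mixed characteristic or a ring $\Z[1/N]$. Let $(X,\Delta)$ be a strongly globally $+$-regular pair which is projective and surjective over $\Spec(R)$. Then there is a $\Q$-divisor $\Gamma\geq0$ such that $(X,\Delta+\Gamma)$ is klt and $-(K_X+\Delta+\Gamma)$ is ample.
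\end{theorem}

\begin{proof}
Replace $R$ by $H^0(X,\sO_X)$, which is semilocal or a ring of $S$-integers. Then $X_K$ is geometrically integral. The class group of $R$ is finite. So there is $0\neq c_0\in R$ such that for every finite torsion-free $R$-module $W$, some free module lies between $W$ and $c_0^{-1}W$.

Fix a finite surjection $\rho\colon X\to\bP^d_R$, and let $A=\rho^*\{x_0=0\}$. Take $\theta=d(x_1/x_0)\wedge\dots\wedge d(x_d/x_0)$, so that $K_X=\Ram-(d+1)A$. Put
\[
w(v)=a(v)+(d+1)v(A).
\]
Suppose that $v$ lies over the divisorial valuation $v_0$ of $K(\bP^d)$, with ramification index $e$. Let $a_\bP(v_0)$ be the log discrepancy of $v_0$ on $\bP_R^d$. The different has order at least $e-1$, so
\begin{equation}\label{eq:w}
w(v)\geq e\,a_\bP(v_0)>0.
\end{equation}

\textbf{Step 1.} \emph{A linear system.} Choose an ample Cartier divisor
\[
D\geq\Ram+\dv(c_0)+\Delta+(d+1)A,
\]
and a rational $\epsilon>0$ such that $(X,\Delta+3\epsilon D)$ is globally $+$-regular. Put $L=-(K_X+\Delta+2\epsilon D)$. By Proposition \ref{prop:val}, $s_v(L)\leq a(v)$ for all $v$. Choose $m$ with $mL$ integral and $m\epsilon\geq1$. There is a free $R$-module between $H^0(X,mL+\Ram)$ and $H^0(X,mL+D)$; let $t_0,\dots,t_r$ be a basis of it. Then $t_j\in H^0(X,-m(K_X+\Delta+\epsilon D))$, and Proposition \ref{prop:uniform} gives
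\begin{equation}\label{eq:min}
\min_jv(t_j)\leq m\,a(v)\qquad\text{for all }v.
\end{equation}

\textbf{Step 2.} \emph{A single section.} Put $f(x)=\sum_jt_jx^j$. Let $Q(x)=x^n-x-1$ with $n\geq2$, and put
\[
\Phi=\prod_{Q(\zeta)=0}f(\zeta)\ \in\ H^0(X,-nm(K_X+\Delta+\epsilon D)).
\]
Here $f(\zeta)\neq0$ for every $\zeta\in\overline K$, because the $t_j$ are linearly independent over $\overline K$. We claim that there is a constant $C$, independent of $n$ and $v$, such that
\begin{equation}\label{eq:Phi}
v(\Phi)\leq nm\,a(v)+C\,w(v).
\end{equation}

We make two preliminary observations. First, over any field the roots of $Q$ have multiplicity at most two. Indeed, a multiple root $x$ satisfies $nx^{n-1}=1$ and $(1-n)x=n$, so $Q''(x)=n(n-1)x^{n-2}\neq0$.

Second, the $t_j$ are sections of $m(d+1)A$. So the norm $G(x)=\Nm_\rho(f(x))$ is a form on $\bP^d$, of some degree $n_0$, with coefficients in $R[x]$. These coefficients have no common root in $\overline K$, so the ideal they generate contains some $0\neq c\in R$. Put $C_0=n_0+\max_\fp\ord_\fp(c)$.

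Now fix $v$. Let $\fp$ be the prime under $v$ if $v$ is vertical, and any maximal ideal otherwise. Let $R'$ be the completed strict henselization of $R_\fp$. Extend $v$ to $X_{R'}$ as in \S\ref{ss:conv}, and then to an algebraic closure of its function field. Dividing $f$ by a coefficient of least valuation and reducing gives a nonzero polynomial of degree at most $r$. So there are at most $r$ classes in the residue field of $R'$ with the following property: $v(f(\zeta))=\min_jv(t_j)$ for every root $\zeta$ of $Q$ outside these classes. By Hensel's lemma, the roots inside these classes are the roots of a monic factor $Q_1\in R'[x]$ of $Q$, of degree $n_1\leq2r$. Put
\[
\Phi_1=\prod_{Q_1(\zeta)=0}f(\zeta),\qquad Z_1=\dv(\Phi_1)+n_1m(d+1)A\geq0.
\]
The norm of $\Phi_1$ is the form $\prod_{Q_1(\zeta)=0}G(\zeta)$. By Gauss's lemma it equals $\pi^l$ times a primitive form of degree $n_1n_0$, where $l\leq n_1\ord_\fp(c)$. So its divisor $Z$ on $\bP^d_{R'}$ has multiplicity at most $n_1C_0$ at every point. Since $Z_1\leq\rho^*Z$, Lemma \ref{lem:mult} and \eqref{eq:w}, applied over $R'$, give $v(Z_1)\leq n_1C_0\,w(v)$. Together with \eqref{eq:min} this yields
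\[
v(\Phi)-nm\,a(v)\leq v(\Phi_1)-n_1m\,a(v)=v(Z_1)-n_1m\,w(v)\leq2rC_0\,w(v).
\]
This proves \eqref{eq:Phi} with $C=2rC_0$.

\textbf{Step 3.} \emph{The boundary.} Choose a rational $0<\tau<1$ with $(1-\tau)\epsilon\geq2\tau$, and then $n$ with $C/(nm)<\tau$. Define $\Gamma$ by
\[
K_X+\Delta+\Gamma=(1-\tau)\Big(\frac1{nm}\dv(\Phi)-\epsilon D\Big)+\tau D.
\]
Both $\frac1{nm}\dv(\Phi)-\epsilon D$ and $D$ are at least $K_X+\Delta$, so $\Gamma\geq0$. The divisor $-(K_X+\Delta+\Gamma)\sim_\Q((1-\tau)\epsilon-\tau)D$ is $\Q$-Cartier and ample. Finally we use \eqref{eq:Phi} and $a(v)\geq w(v)-v(D)$. They show that the log discrepancy of any $v$ satisfies
\begin{align*}
a(v)-v(K_X+\Delta+\Gamma)&\geq\tau a(v)-\frac{C}{nm}w(v)+\big((1-\tau)\epsilon-\tau\big)v(D)\\
&\geq\Big(\tau-\frac C{nm}\Big)w(v)+\big((1-\tau)\epsilon-2\tau\big)v(D)>0.
\end{align*}
So $(X,\Delta+\Gamma)$ is klt.
\end{proof}

\begin{corollary}\label{cor:prime}
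Let $(X,\Delta)$ be a pair which is projective and surjective over $\Spec(\Z)$. The following are equivalent.
\begin{enumerate}
\item $(X_\Q,\Delta_\Q)$ is of log Fano type.
\item $(X,\Delta)$ is strongly globally $+$-regular over $\Z[1/N]$ for some $N$.
\item $(X,\Delta)$ is strongly globally $+$-regular over $\Z_{(p)}$ for some prime $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) is \cite[Proposition 3.7]{OPTWX}, and (2)$\Rightarrow$(3) follows by localizing. Theorem \ref{thm:fano} gives (3)$\Rightarrow$(1).
\end{proof}

For pairs which are only globally $+$-regular, the same propositions give the following.

\begin{theorem}\label{thm:cy}
Let $R$ be a DVR of mixed characteristic, and let $(X,\Delta)$ be a globally $+$-regular pair, projective over $R$, with $H^0(X,\sO_X)=R$.
\begin{enumerate}
\item For every ample $\Q$-divisor $A$, every divisorial valuation $v$ and every $\epsilon>0$, there is $\Gamma\geq0$ with $K_X+\Delta+\Gamma\sim_\Q A$ and $a(v)-v(K_X+\Delta+\Gamma)>-\epsilon$.
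\item If $K_X+\Delta$ is $\Q$-Cartier, then for every ample $\Q$-divisor $A$ on $X_K$ there is $\Gamma\geq0$ such that $(X_K,\Delta_K+\Gamma)$ is klt and $K_{X_K}+\Delta_K+\Gamma\sim_\Q A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a finite surjection $X\to\bP^d_R$ and an ample Cartier divisor $D\geq\Ram$. Let $\delta>0$ be small and rational, and put $L=-K_X-\Delta+\delta D$. By Proposition \ref{prop:val}, $s_v(L)\leq a(v)$ for all $v$.

(1) We may assume that $A-\delta D$ is ample and that $\delta v(D)<\epsilon/2$. Choose $0\neq f\in H^0(X,mL)$ with $v(f)/m<a(v)+\epsilon/2$. Choose an effective $A'\sim_\Q A-\delta D$ with $v(A')=0$. Then $\Gamma=\frac1m\dv(f)+L+A'$ has the required properties.

(2) The pair $(X_K,\Delta_K)$ is klt \cite[Proposition 6.10]{BMP}. So $(X_K,\Delta_K+cD_K)$ is log canonical for some rational $c>0$. Let $m$ be sufficiently divisible, and let $\fa$ be the base ideal of $m(L+\delta D)$. Write $a_\Delta(v)=a(v)-v(K_X+\Delta)$. By Proposition \ref{prop:uniform}, every horizontal $v$ satisfies
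\[
v(\fa)/m\leq a_\Delta(v)+2\delta v(D)\leq(1+2\delta/c)\,a_\Delta(v).
\]
Put $t=(1+3\delta/c)^{-1}$. Then $(X_K,\Delta_K,\fa^{t/m})$ is klt. By Bertini's theorem there is an effective $\Gamma'\sim_\Q t(L+\delta D)_K$ such that $(X_K,\Delta_K+\Gamma')$ is klt. Its log canonical class is the restriction of $(1-t)(K_X+\Delta)+2t\delta D$, which tends to zero with $\delta$. So for small $\delta$ the divisor $A-(K_{X_K}+\Delta_K+\Gamma')$ is ample. We obtain $\Gamma$ by adding to $\Gamma'$ a general effective $\Q$-divisor in that class.
\end{proof}

\section{Rational chain connectedness in mixed characteristic}

As in \cite{OPTWX}, a proper $Z$-scheme is \emph{rationally chain connected over $Z$} if all of its geometric fibers are. For a proper flat morphism to an integral excellent scheme, it suffices to check the geometric generic fiber \cite[IV.3.5]{Kol96}, \cite[Lemma 2.12]{OPTWX}.

The induction in the next proof is that of \cite[Theorem 4.4]{OPTWX}. Theorem \ref{thm:comparison} takes the place of the non-vanishing conjecture.

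\begin{theorem}\label{thm:rc}
In the situation of Theorem \ref{thm:cy}, assume that $K_X+\Delta$ is $\Q$-Cartier. Then $X_{\overline K}$ is rationally connected, and $X$ is rationally chain connected over $R$.
\end{theorem}

\begin{proof}
It suffices to treat the generic fiber, and we may assume that $R$ is complete. Let $V$ be a normal, geometrically integral, projective $K$-variety with function field $F$. Call $V$ \emph{split} if there are an $R$-variety $Y$ with $Y_K=V$ and an $F$-linear map $\phi\colon\oF\to F$ such that $\phi(1)\neq0$ and $\phi(\sO_Y^+)\subset\sO_Y$. The variety $X_K$ is split by Lemma \ref{lem:phi}.

If $V$ is split, Lemma \ref{lem:basic}(2) shows that for each vertical divisorial valuation $v$ we have $p^n\phi(\sO_v^+)\subset\sO_v$ for $n\gg0$. So after multiplying $\phi$ by a power of $p$, we may take for $Y$ any model of $V$. For the same reason, $V'$ is split whenever $V\dashrightarrow V'$ is a birational map which extracts no divisors. The base $T$ of a contraction $V\to T$ is also split. To see this, extend the contraction to models, and restrict $\phi$ to the algebraic closure of $K(T)$.

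Passing to a small $\Q$-factorialization of $X_K$, it remains to show that every split, $\Q$-factorial, klt variety $V$ is geometrically rationally connected. We use induction on $\dim V$, and may assume $\dim V>0$. Choose a model $Y$ on which $-K_V$ extends to a $\Q$-Cartier $\Q$-divisor $M$. Then $p^n\phi\cdot\theta\in\bB(Y,M)$ for $n\gg0$. By Theorem \ref{thm:comparison}, applied on an alteration, $-K_V$ is pseudo-effective.

Suppose that $K_V$ is also pseudo-effective. Then $K_V\equiv0$, so $K_V\sim_\Q0$ \cite[V.4.9]{Nak04}, and we may take $M\sim_\Q0$. Then $\bB(Y,M)\cong\Hom_R(H^d(Y,\sO^+_Y),R)$, which vanishes by Theorem \ref{thm:bhatt}(1). This is a contradiction.

So the minimal model program \cite{BCHM} gives a birational contraction $V\dashrightarrow V'$ and a Mori fiber space $V'\to T$. The base $T$ is split, and it is $\Q$-factorial and klt \cite{Fuj99}. By induction it is geometrically rationally connected. So is the general fiber \cite{Zha06,HM07}, and we conclude by \cite{GHS03}.
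\end{proof}

\begin{corollary}\label{cor:base}
Let $Z$ be an integral excellent scheme whose function field has characteristic zero and whose closed points have positive residue characteristic. Let $(X,\Delta)$ be a pair, and let $g\colon X\to Z$ be projective with $g_*\sO_X=\sO_Z$.
\begin{enumerate}
\item If $(X,\Delta)$ is strongly globally $+$-regular, then its generic fiber is of log Fano type.
\item If $(X,\Delta)$ is globally $+$-regular and $K_X+\Delta$ is $\Q$-Cartier, then its generic fiber satisfies the conclusion of Theorem \ref{thm:cy}(2).
\end{enumerate}
In both cases the geometric generic fiber is rationally connected, and if $g$ is flat then $X$ is rationally chain connected over $Z$.
\end{corollary}

\begin{proof}
The scheme $Z$ is normal, and it has a codimension one point of positive residue characteristic. Localize there, and apply Theorems \ref{thm:fano}, \ref{thm:cy} and \ref{thm:rc}. In case (1), rational connectedness follows from \cite{Zha06,HM07}.
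\end{proof}

\end{document}
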